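\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RCD}{\mathsf{RCD}^{*}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\HH}{\mathcal{H}^{-1}}
\newcommand{\f}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Monge problem with singular marginals and integral Ricci bounds]{Monge problem with first marginals of codimension one and under integral Ricci bounds}
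\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a probability measure admissible if the Monge problem with distance cost has a solution from it to every target. In an $\RCD(K,N)$ space, absolutely continuous measures are known to be admissible. We determine how small the support of an admissible measure can be in any such space. An admissible measure vanishes on the sets of $\sigma$-finite codimension-one Hausdorff measure. On the other hand, for any smaller gauge, every absolutely continuous probability measure is an average of admissible measures whose supports are null for that gauge.

We also solve the Monge problem on limits of $n$-manifolds whose Ricci curvature is bounded below only in $L^{p}$, $p>n/2$, and show that this range is optimal for $n\geq3$. Both results use a criterion for admissibility that holds in every complete separable metric space.
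\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,d)$ be a complete separable metric space and $\mu_0,\mu_1\in\mathcal P(X)$. The Monge problem asks for a minimizer in
\begin{equation}\label{E:Monge}
\inf_{T_\sharp\mu_0=\mu_1}\int_X d(x,T(x))\,\mu_0(dx).
\end{equation}
This infimum is at least $W_1(\mu_0,\mu_1)=\min\int d\,d\pi$, where $\pi$ ranges over the set $\Pi(\mu_0,\mu_1)$ of plans with marginals $\mu_0$ and $\mu_1$. A competitor in \eqref{E:Monge} whose cost equals $W_1(\mu_0,\mu_1)$ is an \emph{optimal map}. We call $\mu_0$ \emph{admissible} if an optimal map exists for every $\mu_1$ with $W_1(\mu_0,\mu_1)<\infty$.

Cavalletti \cite{Cav} proved that if $(X,d,m)$ is an $\RCD(K,N)$ space with $N<\infty$, then every $\mu_0\ll m$ is admissible. In this paper we weaken the absolute continuity and, separately, the curvature bound, each down to a sharp threshold. We first recall the earlier work.

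In Euclidean space the study of \eqref{E:Monge} through transport rays goes back to Sudakov \cite{Sud}. Existence theorems were proved in \cite{EG,CFM,TW,AP}, and then for Riemannian manifolds in \cite{FM}, for crystalline norms in \cite{AKP}, for all norms in \cite{Car,CDP}, and for certain projective metrics in \cite{Kob}. Bianchini and Cavalletti \cite{BC} treated non-branching geodesic spaces. They reduced existence to two properties of $\mu_0$: it must not charge the initial points of the rays, and its conditional measures on the rays must have no atoms. They verified these properties for $\mu_0\ll m$ under the measure contraction property $\MCP(K,N)$. The result of \cite{Cav} followed, and was extended to essentially non-branching $\MCP(K,N)$ spaces in \cite{CavO}.

For the quadratic cost on manifolds and Alexandrov spaces, it is enough that $\mu_0$ does not charge sets of codimension one. Rajala and Schultz \cite{RSch} ask, for that cost, whether absolute continuity can also be relaxed under Ricci bounds. For the distance cost no condition on the dimension of $\mu_0$ suffices, even in the plane \cite{AP}. It is therefore not evident that a general $\RCD(K,N)$ space carries any singular admissible measure.

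\subsection{The results}
Given a metric measure space and a function $\omega:(0,1)\to(0,\infty)$, set
\[
\HH_\omega(E):=\lim_{\delta\downarrow0}\ \inf\Big\{\sum_i\omega(r_i)\frac{m(B_{r_i}(x_i))}{r_i}\ :\ E\subset\bigcup_iB_{r_i}(x_i),\ r_i\le\delta\Big\}.
\]
For $\omega\equiv1$ this is the usual codimension-one Hausdorff measure, denoted by $\HH$.

\begin{theorem}\label{T:1}
Let $(X,d,m)$ be an $\RCD(K,N)$ space with $N<\infty$ and $\supp m=X$, not reduced to a point.
\begin{enumerate}
\item Suppose $\omega(r)\to0$ as $r\downarrow0$. Every probability measure $\mu\ll m$ can be written as
\[
\mu=\int\mu_\alpha\,q(d\alpha),
\]
where $q$ is a probability measure and $(\mu_\alpha)$ is a measurable family in $\mathcal P(X)$ with the following properties. Each $\mu_\alpha$ has compact support,
\[
\HH_\omega(\supp\mu_\alpha)=0,
\]
and every probability measure $\mu_0\ll\mu_\alpha$ is admissible.
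\item An admissible measure vanishes on every Borel set of $\sigma$-finite $\HH$-measure.
\end{enumerate}
\end{theorem}

If $\omega(r)\geq r$, the measures $\mu_\alpha$ are singular with respect to $m$. Since $\omega$ may tend to zero arbitrarily slowly, the two parts of the theorem leave no gap. On a Riemannian $n$-manifold, for instance, the least Hausdorff dimension of the support of an admissible measure is exactly $n-1$.

The second theorem concerns the curvature. We write $\Ric_-$ for the negative part of the least eigenvalue of the Ricci tensor.

\begin{theorem}\label{T:2}
Let $n\geq2$ and $p\geq1$, with $p>n/2$ if $n\geq3$. Let the proper space $(X,d,m)$ be the pointed measured Gromov--Hausdorff limit of complete Riemannian $n$-manifolds $(M_i,o_i)$, with measures $m_i=c_i\,\mathrm{vol}_{M_i}$, $c_i>0$. Assume that
\begin{equation}\label{E:Lp}
\sup_i\int_{B_R(o_i)}(\Ric_-)^p\,dm_i<\infty\qquad\text{for every }R>0.
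\end{equation}
Then every probability measure $\mu_0\ll m$ is admissible. If $n\geq3$, the conclusion fails for every $p\le n/2$.
\end{theorem}

Neither smallness in \eqref{E:Lp} nor non-collapsing is required. The limit may branch and need not satisfy any $\MCP(K,N)$, as happens for a polyhedral surface with a cone angle larger than $2\pi$. By mollification, the theorem also covers every Riemannian metric of class $W^{2,p}$, $p>n/2$, on a closed manifold.

Both theorems are proved through a criterion that involves no reference measure and no assumption on branching. For a $1$-Lipschitz function $\f$ we write
\[
x\succeq_\f y\iff\f(x)-\f(y)=d(x,y).
\]
This is a closed partial order. We write $x\succ_\f y$ if moreover $x\neq y$. When $\f=d_F:=\dist(\cdot,F)$ we write $\succeq_F$ and $\succ_F$.

\begin{definition}
A compact set $E$ is a \emph{Nikodym set} if there is a $1$-Lipschitz function $\f$ such that each $x\in E$ satisfies $x\succ_\f y$ for some $y\in X$, but for no $y\in E$. It is \emph{visible} from a nonempty compact set $F$ if $E\cap F=\emptyset$ and no two points of $E$ satisfy $x\succ_Fx'$.
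\end{definition}

\begin{theorem}\label{T:3}
Let $(X,d)$ be complete and separable. For $\mu\in\mathcal P(X)$ the following are equivalent.
\begin{itemize}
\item[(a)] $\mu$ is admissible.
\item[(b)] $\mu$ vanishes on Nikodym sets.
\item[(c)] Whenever $\mu_0\ll\mu$ and $W_1(\mu_0,\mu_1)<\infty$, the plans induced by optimal maps form a dense $G_\delta$ subset of the set of optimal plans, in the weak topology.
\end{itemize}
If $X$ is geodesic, these are also equivalent to:
\begin{itemize}
\item[(d)] $\mu$ vanishes on visible sets.
\end{itemize}
\end{theorem}

By (b), averages of admissible measures are admissible. Hence Theorem \ref{T:1}(1) refines the existence theorem of \cite{Cav}. The necessary condition in Theorem \ref{T:1}(2) is not sufficient, because the graph of any continuous function on $[0,1]^{n-1}$ is a Nikodym set in $\R^n$.

In non-branching spaces the implication (b)$\Rightarrow$(a) is close to \cite{BC}. With branching, a ray from $x$ may meet a second point of the source without leading to the destination of $x$, and Proposition \ref{P:dichotomy} is needed to deal with this. The name ``Nikodym set'' is taken from \cite{AKP}. Secondary variational problems and the exchange of destinations along a ray come from \cite{AP,AKP,CDP}. The link between cycles and monotone functions is in the spirit of \cite{BCar}, and averaging potentials to make them strict is borrowed from \cite{FS}. The measures $\mu_\alpha$ are limits of random Riesz-type products. Random martingales of dimension $n-1$ were used in $\R^n$, for a different problem on tubes, in \cite{SS}. The differential inequality behind Theorem \ref{T:2} is due to Petersen and Wei \cite{PW}.

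\section{$\RCD$ spaces}\label{S:rcd}

In this section $(X,d,m)$ is as in Theorem \ref{T:1}, and we may assume $N>1$. The space is proper and geodesic, and $m$ is doubling on bounded sets. It is essentially non-branching and satisfies $\MCP(K,N)$; see \cite{RSt,GRS}. Geodesics are parametrized on $[0,1]$ with constant speed, and $e_t(\gamma):=\gamma_t$.

\begin{proposition}\label{P:plan}
Let $A$ and $F\neq\emptyset$ be compact, with $m(A)>0$, and let $D=\diam(A\cup F)$. There is a measure $\nu$, concentrated on geodesics with $\gamma_1\in F$ and $d(\gamma_0,\gamma_1)=d_F(\gamma_0)$, such that $\nu/m(A)$ is a $W_2$-optimal geodesic plan and
\begin{equation}\label{E:compression}
(e_0)_\sharp\nu=m\llcorner_A,\qquad(e_t)_\sharp\nu\le(1-t)^{-N}e^{Dt\sqrt{(N-1)K^-}}\,m\quad\text{for }0\le t<1.
\end{equation}
Moreover, each point of $X$ is joined to $m$-almost every point by a unique geodesic.
\end{proposition}

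\begin{proof}
Let $\mu_0=m\llcorner_A/m(A)$, and let $\mu_1$ be its image under a Borel nearest-point projection onto $F$. Then $W_2^2(\mu_0,\mu_1)=\int d_F^2\,d\mu_0$, so every $W_2$-optimal plan sends points to nearest points of $F$. By \cite[Theorem 1.1]{CM} the optimal geodesic plan is unique and obeys the stated density bound. The last assertion follows from this uniqueness by measurable selection; see \cite{GRS}.
\end{proof}

We use the calculus of \cite{Gig}. The test functions form a vector space of Lipschitz functions, contained in $H^{2,2}(X)$ and dense in $W^{1,2}(X)$. The next statement is \cite[Theorems 1.1 and 1.2]{GT}, applied to the restriction of $\nu$ to the time interval $[0,1/2]$.

\begin{proposition}\label{P:GT}
For $\nu$ as above there are vector fields $v_t$, $t\in[0,1/2]$, with $|v_t|(\gamma_t)=d(\gamma_0,\gamma_1)$ for $\nu$-a.e.\ $\gamma$, with the following property. For every test function $f$, the map $t\mapsto f\circ e_t$ belongs to $C^2([0,1/2];L^2(\nu))$, and its first two derivatives are
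\[
\langle\nabla f,v_t\rangle\circ e_t\qquad\text{and}\qquad\Hess f(v_t,v_t)\circ e_t.
\]
\end{proposition}

In particular $f\circ\gamma\in W^{2,2}(0,1/2)$ for $\nu$-a.e.\ $\gamma$, with these derivatives. We also need a family of functions most of which are transversal to any given direction.

\begin{lemma}\label{L:transversal}
Let $S$ be compact and $\beta>0$. There are test functions $f_1,\dots,f_J$, a constant $c_0>0$ and a Borel set $G\subset S$ with $m(S\setminus G)\le\beta$ such that, for every vector field $v$,
\[
\#\{j:|\langle\nabla f_j,v\rangle|\geq c_0|v|\}\geq(1-\beta)J\qquad m\text{-a.e. on }G.
\]
\end{lemma}

\begin{proof}
The tangent module has dimension at most $N$ \cite{Han}, and it is generated by the gradients of a sequence $(u_i)$ of test functions dense in $W^{1,2}(X)$. So, almost everywhere, the least eigenvalue of $\sum_{i\le M}\nabla u_i\otimes\nabla u_i$ is positive for $M$ large. Hence there are $M$, $c_1>0$ and $G$ as in the statement such that $\sum_{i\le M}\langle\nabla u_i,v\rangle^2\geq c_1^2|v|^2$ a.e.\ on $G$.

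Take $J\geq\max\{M,M/\beta\}$ and vectors $a_1,\dots,a_J\in\R^M$, any $M$ of which are linearly independent. By compactness of the sphere there is $c_2>0$ such that, for each $\xi\in\R^M$, fewer than $M$ indices satisfy $|a_j\cdot\xi|<c_2|\xi|$. Put $f_j=a_j\cdot(u_1,\dots,u_M)$ and $c_0=c_1c_2$.
\end{proof}

\section{Transport plans and Nikodym sets}

In this section and the next, $(X,d)$ is only complete and separable. Let $\Gamma_\f:=\{(x,y):x\succeq_\f y\}$. For finite measures $\alpha,\beta$, let $\Pi_\f(\alpha,\beta)$ be the weakly compact set of plans in $\Pi(\alpha,\beta)$ that are concentrated on $\Gamma_\f$. We use three standard facts.

First, if $W_1(\mu_0,\mu_1)<\infty$, then some optimal plan is concentrated on $\Gamma_\f$ for some $1$-Lipschitz $\f$ \cite[Theorem 5.10]{Vil}.

Second, if $\Pi_\f(\mu_0,\mu_1)$ contains a plan of finite cost, then it is exactly the set of optimal plans. Indeed, let $\f_k$ be $\f$ truncated at $\pm k$. The integral $\int(\f_k(x)-\f_k(y))\,d\pi$ does not depend on $\pi\in\Pi(\mu_0,\mu_1)$. Its integrand is dominated by $d$ and converges to $\f(x)-\f(y)$, monotonically on $\Gamma_\f$.

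Third, for bounded Borel $f,g$, the map $\pi\mapsto\int f(x)g(y)\,d\pi$ is weakly continuous on $\Pi(\alpha,\beta)$. This follows by approximating $f$ in $L^2(\alpha)$ and $g$ in $L^2(\beta)$ by bounded continuous functions.

\begin{lemma}\label{L:visible}
Visible sets are Nikodym sets. If $X$ is geodesic, every Nikodym set of positive $\mu$-measure contains a visible set of positive $\mu$-measure.
\end{lemma}

\begin{proof}
For the first claim take $\f=d_F$. For the second, let $E$ be a Nikodym set for $\f$. If $x\succ_\f y$, then $x\succeq_\f z$ for every $z$ on a geodesic from $x$ to $y$. So $E$ is covered by the analytic sets
\[
E_c:=\{x\in E:\ x\succ_\f y\text{ for some }y\text{ with }\f(y)=c\},\qquad c\in\mathbb Q,
\]
and one of them has positive measure. By the von Neumann selection theorem and Lusin's theorem, such a point $y=y(x)$ can be chosen continuously on a compact set $E'\subset E_c$ with $\mu(E')>0$. Let $F:=y(E')$. Then $d_F=\f-c>0$ on $E'$, so $E'$ is visible from $F$.
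\end{proof}

\begin{lemma}\label{L:necessity}
An admissible measure $\mu$ vanishes on Nikodym sets.
\end{lemma}

\begin{proof}
Suppose that $E$ is a Nikodym set for $\f$ and $\mu(E)>0$. After shrinking $E$ as in the previous proof, there is a continuous map $y:E\to X$ with $x\succ_\f y(x)$. Put
\[
\lambda:=\mu\llcorner_E,\qquad\mu_1:=\mu-\tfrac12\lambda+\tfrac12y_\sharp\lambda.
\]
Moving $\lambda/2$ by $y$ and leaving the rest in place gives a plan of finite cost in $\Pi_\f(\mu,\mu_1)$. An optimal map $T$ therefore satisfies $x\succeq_\f T(x)$ for $\mu$-a.e.\ $x$.

Consider the closed set $W:=\{x:x\succeq_\f z\text{ for some }z\in E\}$, and let $W_0:=W\setminus E$. Distinct points of $E$ are incomparable. It follows that $y(E)\cap W=\emptyset$, and that $x\succeq_\f x'\in W_0$ implies $x\in W_0$. Thus $T^{-1}(W_0)\subset W_0$ up to a null set, while $\mu(T^{-1}(W_0))=\mu_1(W_0)=\mu(W_0)$. So $T$ maps almost every point of $W_0$ into $W_0$.

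Consequently almost every $x$ with $T(x)\in E$ lies in $W\setminus W_0=E$, and then $T(x)=x$. This gives $\lambda/2=\mu_1\llcorner_E=\lambda\llcorner_{\{T=\mathrm{Id}\}}$, which is impossible.
\end{proof}

\section{Structure of $d$-monotone sets}

We now show that a plan on $\Gamma_\f$ can either be rerouted through its own source points, or has a part whose source points become incomparable after a change of potential. Points of $X\times X$ are written $z=(x,y)$ and $z'=(x',y')$, and $P_1(z):=x$.

\begin{proposition}\label{P:dichotomy}
Let $Z\subset\Gamma_\f$ be compact and disjoint from the diagonal, and let $\sigma\neq0$ be a finite measure on $Z$. Define subsets of $Z\times Z$ by
\[
\mathcal R:=\{(z,z'):x\succeq_\f y'\},\qquad\mathcal S:=\{(z,z'):x\succ_\f x'\}\subset\mathcal R.
\]
At least one of the following holds.
\begin{enumerate}
\item Some $\kappa\in\Pi(\sigma,\sigma)$ is concentrated on $\mathcal R$ and has $\kappa(\mathcal S)>0$.
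\item There is a compact $Z'\subset Z$ with $\sigma(Z')>0$ such that $P_1(Z')$ is a Nikodym set.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (1) fails. For $k\geq1$ consider the compact set $\mathcal S_k:=\mathcal S\cap\{d(x,x')\geq1/k\}$, and put $\ve_k:=2^{-k-2}\sigma(Z)$.

{\it Step 1.} Let $c=-\one_{\mathcal S_k}$ on $\mathcal R$ and $c=+\infty$ elsewhere. This cost is lower semicontinuous and vanishes on the diagonal of $Z\times Z$. Since (1) fails, its minimum over $\Pi(\sigma,\sigma)$ is $0$. By Kantorovich duality \cite[Theorem 5.10(i)]{Vil} there are $a,b\in C(Z)$ with $a(z)+b(z')\le c(z,z')$ and $\int(a+b)\,d\sigma\geq-\ve_k$. Setting $u:=-a-b$, we get $u\geq0$, $\int u\,d\sigma\le\ve_k$ and
\begin{equation}\label{E:dual}
b(z')\le b(z)+u(z)-\one_{\mathcal S_k}(z,z')\qquad\text{on }\mathcal R.
\end{equation}

{\it Step 2.} We remove the error $u$ by rounding at a random threshold, as in the max-flow min-cut theorem. For $\theta\in[0,1)$ let $Z^\theta$ be the set of $z$ such that the fractional part of $b(z)+\theta$ lies in $(0,1-u(z))$. For fixed $z$, the set of $\theta$ with $z\notin Z^\theta$ has length at most $u(z)$. So we can fix $\theta$ and a compact set $Z_k\subset Z^\theta$ with $\sigma(Z\setminus Z_k)\le2\ve_k$. The function $h:=\lfloor b+\theta\rfloor$ is locally constant on $Z_k$, and \eqref{E:dual} yields
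\begin{equation}\label{E:round}
h(z')\le h(z)-\one_{\mathcal S_k}(z,z')\qquad\text{on }\mathcal R\cap(Z_k\times Z_k).
\end{equation}

{\it Step 3.} The continuous function $e(z,z'):=d(x,y')-\f(x)+\f(y')$ is nonnegative and vanishes exactly on $\mathcal R$. By \eqref{E:round} it is positive on the compact subset of $Z_k\times Z_k$ where $h(z')>h(z)$. Hence there is $t>0$ with $t(h(z')-h(z))\le e(z,z')$ on $Z_k\times Z_k$. Define the $1$-Lipschitz function
\[
\f_k(\xi):=\min_{z'\in Z_k}\big[d(\xi,y')+\f(y')-t\,h(z')\big].
\]
For $z\in Z_k$, the choice of $t$ gives $\f_k(x)=\f(x)-t\,h(z)$, and clearly $\f_k(y)\le\f(y)-t\,h(z)$. Therefore $Z_k\subset\Gamma_{\f_k}$. Moreover, by \eqref{E:round},
\begin{equation}\label{E:strict}
\f_k(x)-\f_k(x')\le d(x,x')-t\qquad\text{on }\mathcal S_k\cap(Z_k\times Z_k).
\end{equation}

{\it Step 4.} Fix $o\in X$ and put
\[
Z':=\bigcap_{k\geq1}Z_k,\qquad\f':=\tfrac12\f+\sum_{k\geq1}2^{-k-1}(\f_k-\f_k(o)).
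\]
Then $\sigma(Z')\geq\sigma(Z)/2$, the function $\f'$ is $1$-Lipschitz, and $\Gamma_{\f'}=\Gamma_\f\cap\bigcap_k\Gamma_{\f_k}$. So $x\succ_{\f'}y$ for every $z\in Z'$. If $z,z'\in Z'$ satisfied $x\succ_{\f'}x'$, then $(z,z')$ would belong to some $\mathcal S_k$, against \eqref{E:strict}. Thus $P_1(Z')$ is a Nikodym set.
\end{proof}

\begin{lemma}\label{L:pure}
Suppose that $\alpha$ vanishes on Nikodym sets and that $\Pi_\f(\alpha,\beta)\neq\emptyset$. For every Borel set $A$ there are $\pi\in\Pi_\f(\alpha,\beta)$ and a Borel set $B$ such that $\one_A(y)=\one_B(x)$ for $\pi$-a.e.\ $(x,y)$.
\end{lemma}

\begin{proof}
Let $\pi$ minimize over $\Pi_\f(\alpha,\beta)$ the continuous functional
\[
I(\pi):=\int\arctan\f(x)\,|\one_A(x)-\one_A(y)|\,d\pi,
\]
and let $f\alpha$ be the first marginal of $\pi\llcorner_{X\times A}$. It suffices to show that $f\in\{0,1\}$ $\alpha$-a.e.

Suppose not. Since $I$ is unchanged when $A$ is replaced by $A^c$, we may assume that $t\le f\le1-t$ on a Borel set $H\subset A^c$, with $t>0$ and $\alpha(H)>0$. Choose a compact $Z\subset\Gamma_\f\cap(H\times A)$ with $\pi(Z)>0$, and put $\sigma:=t\,\pi\llcorner_Z$. The first marginal $\lambda$ of $\sigma$ satisfies $\lambda\le(1-f)\alpha$. Hence there is a measure $\tau\le\pi\llcorner_{H\times A^c}$ with first marginal $\lambda$. Write $\tau=\lambda(dx)\tau_x(dw)$.

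The second alternative of Proposition \ref{P:dichotomy} is excluded by the hypothesis on $\alpha$. Let $\kappa$ be given by the first, and set $\xi:=\kappa(dz\,dz')\,\tau_{x'}(dw)$. Define
\[
\tilde\pi:=\pi-\sigma-\tau+\big[(x,y')_\sharp+(x',w)_\sharp\big]\xi\llcorner_{\mathcal R\setminus\mathcal S}+\big[(x',y')_\sharp+(x,w)_\sharp\big]\xi\llcorner_{\mathcal S},
\]
where the restrictions refer to the variable $(z,z')$. The added terms have first marginal $2\lambda$ and the same second marginal as $\sigma+\tau$. They are concentrated on $\Gamma_\f$: we have $x\succeq_\f y'$ on $\mathcal R$, $x'\succeq_\f y'$ and $x'\succeq_\f w$ almost everywhere, and $x\succeq_\f x'$ on $\mathcal S$. So $\tilde\pi\in\Pi_\f(\alpha,\beta)$. Since $x,x',w\in A^c$ and $y'\in A$,
\[
I(\tilde\pi)-I(\pi)=\int_{\mathcal S}\big(\arctan\f(x')-\arctan\f(x)\big)\,d\kappa<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
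By Lemmas \ref{L:visible} and \ref{L:necessity}, only (b)$\Rightarrow$(c) remains. Let $(A_k)_{k\geq1}$ be a countable base of $X$.

{\it Step 1.} We show that if $\alpha\ll\mu$ and $\Pi_0:=\Pi_\f(\alpha,\beta)$ is nonempty, then it contains a plan induced by a map. We construct Borel sets $B_k$ such that the compact sets
\[
\Pi_k:=\{\pi\in\Pi_0:\ \one_{A_j}(y)=\one_{B_j}(x)\ \pi\text{-a.e., for }j\le k\}
\]
are nonempty. Take $\pi\in\Pi_{k-1}$. For each cell $C$ of the partition generated by $B_1,\dots,B_{k-1}$, the second marginal of $\pi\llcorner_{C\times X}$ is concentrated on the corresponding cell for $A_1,\dots,A_{k-1}$. Apply Lemma \ref{L:pure} to the two marginals of $\pi\llcorner_{C\times X}$, with $A=A_k$, and sum over $C$. This gives $B_k$ and an element of $\Pi_k$.

For $\pi\in\bigcap_k\Pi_k$, the conditional measures satisfy $\pi_x(A_k)\in\{0,1\}$ for all $k$ and a.e.\ $x$. So they are Dirac masses.

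{\it Step 2.} Write the set of optimal plans as $\Pi_\f(\mu_0,\mu_1)$, and let $\pi$ belong to it. Partition $X$ into countably many Borel sets $C$ of diameter at most $\ve$. Apply Step 1 to the marginals of each $\pi\llcorner_{C\times X}$, and sum. The resulting optimal plan is induced by a map, and it converges weakly to $\pi$ as $\ve\to0$. This proves density.

Finally, $\pi\mapsto\pi_{(\cdot)}(A_k)$ is continuous into $L^2(\mu_0)$ with its weak topology. So the nonnegative functionals $\int\pi_x(A_k)(1-\pi_x(A_k))\,\mu_0(dx)$ are upper semicontinuous. Their common zero set is a $G_\delta$, and it consists of the plans induced by maps.
\end{proof}

\section{Thinning the reference measure}\label{S:thin}

We return to the setting of Theorem \ref{T:1}, and fix $\omega$ with $\omega(0+)=0$. We denote by $E^s$ the closed $s$-neighbourhood of a set $E$.

\begin{lemma}\label{L:mnull}
The measure $m$ vanishes on visible sets.
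\end{lemma}

\begin{proof}
Let $E$ be visible from $F$ with $m(E)>0$, and apply Proposition \ref{P:plan} with $A=E$. For $0<t\le1/2$ and $\nu$-a.e.\ $\gamma$ we have $\gamma_0\succ_F\gamma_t$, so $\gamma_t\in E^{tD}\setminus E$. By \eqref{E:compression}, $m(E)\le Cm(E^{tD}\setminus E)$. The right-hand side tends to $0$ with $t$, a contradiction.
\end{proof}

We shall repeatedly multiply $m$ by a density that is concentrated near finely spaced level sets and has average almost one along most transport rays. This has to hold uniformly over all distance functions.

Fix a compact set $S$ and a point $o\notin S$. A Borel function $h:X\to[0,1]$ is \emph{$F$-monotone} if $h$ or $1-h$ is nondecreasing for the order $\succeq_F$. Let $\Lambda\geq1$ be so large that $S\subset B_\Lambda(o)$ and $\dist(o,S)>1/\Lambda$. We call $(g,h)$ a \emph{$\Lambda$-pair} if, for some nonempty compact $F\subset B_\Lambda(o)$:
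\begin{itemize}
\item[-] $g:X\to[0,\Lambda]$ is $\Lambda$-Lipschitz and vanishes outside $S\cap\{d_F\geq1/\Lambda\}$;
\item[-] $h$ is $F$-monotone.
\end{itemize}

\begin{proposition}\label{P:thin}
Given $\Lambda$ as above and $\ve\in(0,1)$, there is a bounded Lipschitz function $(\theta,x)\mapsto w_\theta(x)\geq0$ on $[0,1]\times X$ with the following properties.
\begin{enumerate}
\item $\int_0^1w_\theta(x)\,d\theta=1$ for every $x$.
\item For every $\theta$ and every $\Lambda$-pair,
\[
\int g\,h\,w_\theta\,dm\geq\int g\,h\,dm-\ve.
\]
\item There are $r\in(0,\ve)$ and a Borel function $Y\geq0$ with $\int_0^1Y\,d\theta\le\ve$ such that, for each $\theta$, the set $S\cap\supp w_\theta$ is covered by balls $B_r(x_i)$ with $\sum_i\omega(r)\,m(B_r(x_i))/r\le Y(\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the closed ball of radius $2\Lambda$ about $o$. Constants $C$ depend only on the space, $o$, $S$ and $\Lambda$. Let $\beta\in(0,1/4)$, to be fixed in Step 3.

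For a compact $F\subset B_\Lambda(o)$, let $\nu$ be given by Proposition \ref{P:plan} with $A=S\cap\{d_F\geq1/\Lambda\}$. We may assume $m(A)>0$, since otherwise (2) is trivial for this $F$. The geodesics charged by $\nu$ stay in $B$, have length in $[1/\Lambda,2\Lambda]$, and
\begin{equation}\label{E:1Ct}
(e_t)_\sharp\nu\le(1+Ct)\,m\qquad\text{for }0\le t\le1/2.
\end{equation}

{\it Step 1: definition of $w_\theta$.} Take $f_1,\dots,f_J$, $c_0$ and $G$ from Lemma \ref{L:transversal}, and put $c:=c_0/\Lambda$. By Proposition \ref{P:GT} and \eqref{E:1Ct}, for $\tau\le1/2$,
\[
\int\sum_j\int_0^\tau|(f_j\circ\gamma)''|\,dt\,\nu(d\gamma)\le C\tau\sum_j\int_B|\Hess f_j|\,dm.
\]
Fix $\tau\in(0,\beta)$ such that the right-hand side is at most $\beta^2c$, and let $\delta:=\beta c\tau$. These choices do not depend on $F$.

Let $r\in(0,\ve)$, to be fixed in Step 4. Choose a Lipschitz, $\delta$-periodic function $W:\R\to[0,\infty)$ with mean value one that vanishes where $\dist(\cdot,\delta\Z)\geq r$. Define
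\[
w_\theta:=\frac1J\sum_{j=1}^JW(f_j+\delta\theta).
\]
Property (1) is immediate.

{\it Step 2: averages along geodesics.} Call $\gamma$ \emph{good} if
\[
\sum_j\int_0^\tau|(f_j\circ\gamma)''|\,dt\le\beta c
\]
and $|(f_j\circ\gamma)'(0)|\geq c$ for at least $(1-\beta)J$ indices $j$. By Markov's inequality, Lemma \ref{L:transversal} and Proposition \ref{P:GT}, the remaining geodesics have $\nu$-measure at most $2\beta$.

Let $\gamma$ be good, and let $j$ be an index with $s:=|(f_j\circ\gamma)'(0)|\geq c$. On $[0,\tau]$ the function $f_j\circ\gamma$ is monotone, with speed between $(1-\beta)s$ and $(1+\beta)s$. The integral of $W$ over an interval of length $\ell$ is at least $\ell-\delta$. A change of variables gives
\[
\int_0^\tau W(f_j(\gamma_t)+\delta\theta)\,dt\geq\frac{(1-\beta)s\tau-\delta}{(1+\beta)s}\geq(1-3\beta)\tau.
\]
Therefore, for all $\theta$ and whatever the value of $r$,
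\begin{equation}\label{E:average}
\frac1\tau\int_0^\tau w_\theta(\gamma_t)\,dt\geq1-4\beta\qquad\text{for every good }\gamma.
\end{equation}

{\it Step 3: proof of (2).} Let $(g,h)$ be a $\Lambda$-pair for $F$. Let $\bar h$ be whichever of $h$ and $1-h$ makes $t\mapsto\bar h(\gamma_t)$ nondecreasing for $\nu$-a.e.\ $\gamma$. We have $|g(\gamma_t)-g(\gamma_0)|\le2\Lambda^2t$, and $g$ vanishes outside $A$. So \eqref{E:1Ct} gives
\[
\int g(\gamma_0)\,|h(\gamma_\tau)-h(\gamma_0)|\,d\nu\le\int(g\bar h)(\gamma_\tau)\,d\nu+C\tau-\int g\bar h\,dm\le C\tau.
\]
Put
\[
I(\gamma):=\big((gh)(\gamma_0)-g(\gamma_0)|h(\gamma_\tau)-h(\gamma_0)|-2\Lambda^2\tau\big)_+.
\]
Then $0\le I\le\Lambda$ and $\int I\,d\nu\geq\int gh\,dm-C\tau$. By monotonicity, $(gh)(\gamma_t)\geq I(\gamma)$ for all $t\in[0,\tau]$. Using \eqref{E:1Ct}, \eqref{E:average} and $\tau<\beta$, we obtain
\begin{align*}
(1+C\tau)\int g\,h\,w_\theta\,dm&\geq\int\frac1\tau\int_0^\tau(g\,h\,w_\theta)(\gamma_t)\,dt\,\nu(d\gamma)\\
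&\geq(1-4\beta)\int_{\{\gamma\text{ good}\}}I\,d\nu\ \geq\ \int gh\,dm-C\beta.
\end{align*}
Since $\int gh\,dm\le\Lambda m(S)$, property (2) holds once $\beta$ is small enough. We fix such a $\beta$.

{\it Step 4: proof of (3).} Let $L$ be a common Lipschitz constant of the $f_j$, and set
\[
N_\theta:=\{x\in B:\ \dist(f_j(x)+\delta\theta,\delta\Z)\le(1+L)r\text{ for some }j\}.
\]
By Fubini's theorem, $\int_0^1m(N_\theta)\,d\theta\le2J(1+L)\,m(B)\,r/\delta$. Let $\{x_i\}$ be a maximal $r$-separated subset of $S\cap\supp w_\theta$. The balls $B_r(x_i)$ cover this set, and the balls $B_{r/2}(x_i)$ are disjoint and contained in $N_\theta$. By doubling,
\[
\sum_i\omega(r)\frac{m(B_r(x_i))}r\le C\,\omega(r)\frac{m(N_\theta)}r=:Y(\theta).
\]
The integral of $Y$ is at most $\omega(r)$ times a constant independent of $r$. So (3) holds for $r$ small.
\end{proof}

The lower bound (2) alone will be enough, because conservation of mass turns it into a two-sided estimate.

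\begin{proposition}\label{P:random}
Let $\rho_0\geq0$ be Lipschitz and supported in $S$. There is a random finite measure $\mu^\theta$ on $S$ with $\E\mu^\theta=\rho_0m$ such that, almost surely, $\HH_\omega(\supp\mu^\theta)=0$ and $\mu^\theta$ vanishes on all visible sets.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $\theta=(\theta_k)_{k\geq1}$ be independent uniform variables on $[0,1]$. We define inductively $\rho_k:=w^k_{\theta_k}\rho_{k-1}$, where $w^k$ and $Y_k$ are given by Proposition \ref{P:thin} with $\ve_k=2^{-k}$ and a deterministic $\Lambda_k\geq k$. We choose $\Lambda_k$ so large that $\psi\rho_{k-1}$ is $\Lambda_k$-Lipschitz and bounded by $\Lambda_k$, for all $\theta$ and all $k$-Lipschitz $\psi:X\to[0,1]$.

Let $\sigma_k:=(\rho_k-\rho_{k-1})m$. For every such $\psi$, the pair $(\psi\rho_{k-1},1)$ is a $\Lambda_k$-pair for $F=\{o\}$. Hence $\int\psi\,d\sigma_k\geq-\ve_k$, and in particular $\sigma_k(X)\geq-\ve_k$. Since $\E\,\sigma_k(X)=0$, it follows that $\E|\sigma_k(X)|\le2\ve_k$. Put $\eta_k:=|\sigma_k(X)|+2\ve_k$. Applying the lower bound to $\psi$ and to $1-\psi$ gives
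\begin{equation}\label{E:weak}
\Big|\int\psi\,d\sigma_k\Big|\le\eta_k-\ve_k.
\end{equation}
If $(\psi\rho_{k-1},h)$ is a $\Lambda_k$-pair, so is $(\psi\rho_{k-1},1-h)$. The lower bounds for these two pairs, together with \eqref{E:weak}, give
\begin{equation}\label{E:twosided}
\Big|\int\psi\,h\,d\sigma_k\Big|\le\eta_k.
\end{equation}

{\it Step 2.} The sum $\sum_k(\eta_k+Y_k(\theta_k))$ has finite expectation. From now on we consider those $\theta$ for which it is finite. By \eqref{E:weak}, the measures $\rho_km$ converge weakly to a measure $\mu^\theta$ on $S$. For Lipschitz $\psi$, the martingale $\int\psi\rho_k\,dm$ converges in $L^1$, again by \eqref{E:weak}. Hence $\E\mu^\theta=\rho_0m$.

For every $k$ we have $\supp\mu^\theta\subset S\cap\supp w^k_{\theta_k}$. Since $Y_k(\theta_k)\to0$, we get $\HH_\omega(\supp\mu^\theta)=0$.

{\it Step 3.} Let $E$ be visible from $F$, and let $L:=\dist(E,F)>0$. Choose a Lipschitz $\psi:X\to[0,1]$ equal to $0$ on $\{d_F\le L/4\}$ and to $1$ on $\{d_F\geq L/2\}$. There is $k_0$ such that \eqref{E:twosided} holds for this $\psi$, all $F$-monotone $h$ and all $k\geq k_0$. For $0<s<L/2$ define the closed sets
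\[
U_s^+:=\{x:x\succeq_Fz\text{ for some }z\in E^s\},\qquad U_s^-:=\{x:z\succeq_Fx\text{ for some }z\in E^s\}.
\]
The set $V_s:=U_s^+\cap U_s^-$ is compact and contains $E^s$. Its indicator is the difference of the $F$-monotone functions $\one_{U_s^+}$ and $\one_{U_s^+\setminus U_s^-}$. Since $\psi=1$ on $E^s$, weak convergence and \eqref{E:twosided} give, for $k\geq k_0$,
\begin{equation}\label{E:last}
\mu^\theta(E)\le\liminf_{j\to\infty}\int_{V_s}\psi\rho_j\,dm\le\int_{V_s}\rho_k\,dm+2\sum_{j>k}\eta_j.
\end{equation}
If $x\in\bigcap_sV_s$, then by compactness $z\succeq_Fx\succeq_Fz'$ for some $z,z'\in E$. Visibility forces $z=z'=x$. So $V_s\downarrow E$ as $s\downarrow0$, and $m(E)=0$ by Lemma \ref{L:mnull}. Letting $s\downarrow0$ and then $k\to\infty$ in \eqref{E:last} gives $\mu^\theta(E)=0$. The exceptional set of $\theta$ was fixed in Step 2 and does not depend on $E$.
\end{proof}

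\section{Existence of solutions to the Monge problem}

\subsection{Marginals of codimension one}

\begin{proof}[Proof of Theorem \ref{T:1}(1)]
Choose Lipschitz functions $\rho^j\geq0$, $j\in\N$, with compact supports different from $X$, such that the sets $\{\rho^j>0\}$ cover $X$. Write $\mu=\sum_jg_j\rho^jm$ with Borel functions $g_j:X\to[0,\infty)$. Let $\mu^{j,\theta}$ be the random measure that Proposition \ref{P:random} associates with $\rho^j$. Then
\[
\mu=\sum_j\E\big[g_j\mu^{j,\theta}\big].
\]
Almost surely, $g_j\mu^{j,\theta}$ is finite, has compact $\HH_\omega$-null support, and vanishes on visible sets. Discard the null set of exceptions and the pairs $\alpha=(j,\theta)$ for which this measure is zero. Let $\mu_\alpha$ be its normalization, and let $q$ be the product of counting measure and the law of $\theta$, weighted by the total mass of $g_j\mu^{j,\theta}$. Then $q$ is a probability measure and $\mu=\int\mu_\alpha\,q(d\alpha)$. By Theorem \ref{T:3}, every $\mu_0\ll\mu_\alpha$ is admissible.
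\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}(2)]
Suppose that an admissible measure $\mu$ charges a set of $\sigma$-finite $\HH$-measure. Then there is a compact set $E$ with $\mu(E)>0$ and $\HH(E)<\infty$. After shrinking $E$, we find a closed ball $B$ disjoint from it. Let $D:=\diam(E\cup B)$. For $x\in E$, $p\in B$ and $\ell>0$, put
\[
E_\ell(x,p):=\{z\in E:\ x\succeq_{\{p\}}z,\ d(x,z)\geq\ell\}.
\]
The cardinality $\#E_\ell(x,p)$ is a Borel function of $(x,p)$, since each set $\{\#E_\ell\geq j\}$ is $\sigma$-compact.

{\it Step 1.} Fix $x$ and $\ell$. For $m$-a.e.\ $p\in B$ there is a unique geodesic $\gamma^p$ from $p$ to $x$, and it contains $E_\ell(x,p)$. The image of $m\llcorner_B$ under $p\mapsto\gamma^p$ is the measure $\nu$ of Proposition \ref{P:plan} for $A=B$ and $F=\{x\}$.

Let $B_r(a)$ be a ball that meets $E$, with $r\le\min\{1,\ell/2\}$. If it meets $E_\ell(x,p)$, then $\gamma^p_t\in B_{2r}(a)$ during a time interval of length $r/D$ contained in $[0,1-\ell/(2D)]$. By \eqref{E:compression} and doubling,
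\[
m\big(\{p\in B:B_r(a)\cap E_\ell(x,p)\neq\emptyset\}\big)\le\frac Dr\int_0^{1-\ell/(2D)}(e_t)_\sharp\nu\big(B_{2r}(a)\big)\,dt\le C_\ell\frac{m(B_r(a))}r.
\]
Sum this over the balls of finer and finer almost optimal covers of $E$. Fatou's lemma gives
\[
\int_B\#E_\ell(x,p)\,m(dp)\le C_\ell\,\HH(E)<\infty.
\]
By Fubini's theorem we can fix $p\in B$ such that the Borel set
\[
E':=\{x\in E:\ \#E_\ell(x,p)<\infty\text{ for all }\ell>0\}
\]
has $\mu(E')=\mu(E)$.

{\it Step 2.} Write $\succ$ for $\succ_{\{p\}}$, and consider the Borel function $n(x):=\#\{z\in E:x\succ z\}\in\{0,1,\dots,\infty\}$. Let $x,x'\in E'$ with $x\succ x'$. Every $z\in E$ with $x'\succ z$ belongs to $E_{d(x,x')}(x,p)$. Hence $n(x')<\infty$, and $n(x)\geq n(x')+1$. So no two points of a level set of $n$ in $E'$ are comparable, and its compact subsets are visible from $\{p\}$. There are countably many level sets, so Theorem \ref{T:3} gives $\mu(E')=0$. This is a contradiction.
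\end{proof}

\begin{remark}
The structure theorem of \cite{Cav} says that the branching points of $\Gamma_\f$ are $m$-negligible. In a non-branching geodesic space, and so in any $\mathsf{RCD}(K,N)$ space by \cite{Deng}, they are negligible for every admissible measure. Indeed, suppose $x\succeq_\f z$ and $x\succeq_\f w$ with $z,w$ incomparable. Then no point $x_0$ satisfies $x_0\succ_\f x$, since two geodesics from $x_0$ would branch. So every compact set of such points $x$ is a Nikodym set. Backward branching is treated with $-\f$.
\end{remark}

\subsection{Integral curvature bounds}

\begin{proof}[Proof of the existence part of Theorem \ref{T:2}]
If $n=2$ we may take $p=1$. The limit $X$ is geodesic, so by Theorem \ref{T:3} it suffices to show that $m(E)=0$ whenever $E$ is visible from some $F$. Realize the convergence in a common proper space, and choose finite sets $F_i\subset M_i$ converging to $F$ in the Hausdorff distance. Let $L:=\dist(E,F)$ and $R:=\max_Ed_F+L$. Constants $C$ do not depend on $i$, nor on the parameters $\ve$ and $t$ below.

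{\it Step 1.} For $y\in F_i$ and a unit vector $v\in T_yM_i$, let $\tau(y,v)$ be the supremum of those $s\le R$ for which $d_{F_i}(\exp_y(sv))=s$. The map $(y,v,s)\mapsto\exp_y(sv)$, $0<s<\tau(y,v)$, is injective and covers $\{d_{F_i}<R\}$ up to a null set. In these coordinates $m_i=\sum_yJ(s)\,ds\,dv$, where $J$ is $c_i$ times the polar Jacobian.

Along one of these geodesics put $k:=\Ric_-$ and $\psi:=(J'/J-(n-1)/s)_+$. Then $\psi(0+)=0$, and the Riccati inequality gives
\[
\psi'\le k-\frac{\psi^2}{n-1}-\frac{2\psi}s\qquad\text{where }\psi>0.
\]
As in \cite{PW}, with $b:=2p-1\geq n-1$, it follows that
\[
(\psi^bJ)'\le\Big[b\,k\,\psi^{b-1}-\Big(\frac b{n-1}-1\Big)\psi^{b+1}\Big]J\le Ck^pJ\qquad\text{where }\psi>0.
\]
The last step is Young's inequality if $p>n/2$, and is immediate if $n=2$ and $p=1$. Hence $\psi^bJ(s)\le C\int_0^sk^pJ$. For $s\geq L/4$ we have $(J')_+\le(C+\psi^b)J$. The sets $\{d_{F_i}<R\}$ lie in balls of a fixed radius about $o_i$, and these balls have bounded measure. So \eqref{E:Lp} gives
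\begin{equation}\label{E:BV}
\sum_y\iint_{\{L/4<s<\tau(y,v)\}}(J')_+\,ds\,dv\le C.
\end{equation}

{\it Step 2.} Let $\ve,t\in(0,L/4)$, and let $U_i$ be the set of points of $M_i$ at distance less than $\ve$ from $E$. Then $\liminf_im_i(U_i)\geq m(E)$, and $L/2<d_{F_i}<R$ on $U_i$ for large $i$. Let $U_{i,t}$ be the image of $U_i$ under $(y,v,s)\mapsto(y,v,s-t)$. Since $J(s)-J(s-t)\le\int_{s-t}^s(J')_+$, estimate \eqref{E:BV} gives
\[
m_i(U_{i,t})\geq m_i(U_i)-Ct.
\]
The sets $U_{i,t}$ are uniformly bounded, and all their accumulation points lie in the compact set
\[
E_{\ve,t}:=\{z\in X:\ x\succeq_Fz\text{ and }d(x,z)=t\text{ for some }x\in E^\ve\}.
\]
Hence $m(E_{\ve,t})\geq m(E)-Ct$. By visibility, $\bigcap_\ve E_{\ve,t}\subset E^t\setminus E$. We conclude that $m(E)\le m(E^t\setminus E)+Ct$, and the right-hand side tends to $0$ with $t$.
\end{proof}

\section*{Appendix: Optimality of the exponent}

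We prove the last assertion of Theorem \ref{T:2}. The example uses thin necks of small $L^{n/2}$ curvature, a known device; compare \cite{Aub}. Let $n\geq3$. The measures $m_i$ will be probability measures, so it is enough to treat $p=n/2$.

The Ricci eigenvalues of $ds^2+f(s)^2g_{S^{n-1}}$ are $-(n-1)f''/f$ and $-f''/f+(n-2)(1-f'^2)/f^2$. If $|f'|\le1$, then $\Ric_-\le(n-1)(f'')_+/f$, and so
\[
\int(\Ric_-)^{n/2}\,d\mathrm{vol}\le C_n\int(f'')_+^{n/2}f^{n/2-1}\,ds.
\]
For $a,b>0$ let $f_{a,b}$ be the even solution of $f''=\frac a2b^af^{-1-a}$ with $f(0)=b$. It satisfies $f'^2=1-(b/f)^a$, and it tends to $|s|$ as $b\downarrow0$, in $C^1$ away from $0$. The substitution $y=(b/f)^a$ gives
\[
\int_\R(f_{a,b}'')^{n/2}f_{a,b}^{n/2-1}\,ds=2^{1-n/2}a^{n/2-1}\int_0^1\frac{y^{n/2-1}}{\sqrt{1-y}}\,dy,
\]
independently of $b$.

Given a small $\varrho>0$, put $r:=\varrho^{n/(n-1)}$. Choose $a$ with $a^{n/2-1}\le\varrho^n$, and then $b$ so small that $f_{a,b}$ is $C^1$-close to $|s|$ at scale $r$. Multiply $f''_{a,b}$ by a cutoff equal to $1$ on $[-r/4,r/4]$ and supported in $(-r/2,r/2)$, keeping the data at $s=0$. This does not increase the last integral.

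Outside $[-r/2,r/2]$ continue the profile smoothly by concave functions with $|f'|\le1$. On the left it rises to height $\varrho$ and closes with a round cap, within length $O(\varrho)$. On the right it levels off at height $r$, stays constant for unit length, and closes with a cap of size $O(r)$.

The two parts of the resulting closed manifold both have volume comparable to $\varrho^n$, while $\int(\Ric_-)^{n/2}\,d\mathrm{vol}\le C\varrho^n$. So \eqref{E:Lp} holds for the normalized volumes. As $\varrho\downarrow0$, a subsequence converges to $[0,1]$ with the measure $m=c'\delta_0+c''\mathcal L^1$, where $c',c''>0$. Then $\delta_0\ll m$, and $\delta_0$ is not admissible. \qed

\end{document}
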